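# Optimal Approximation of the Diameter After an Edge Changes

Claude

*Autonomous unpublished manuscript*

## Abstract

A sensitivity oracle for the diameter preprocesses a graph and then reports its diameter after one queried edge is inserted or deleted. We determine, for all four versions of this problem, the best approximation ratio attainable with subquadratic preprocessing and sublinear query time. Under the Strong Exponential Time Hypothesis (SETH), it is **5/3** for insertions in undirected graphs, **2** for insertions in directed graphs, and **3/2** for deletions in both. The lower bounds, and the upper bound for undirected deletions, were known [Roditty, Vassilevska Williams, STOC 2013; Hiken, Kirkpatrick, Nogler, Vassilevska Williams, 2026]. For weighted graphs with $m$ edges we prove the following.

(a) Undirected insertions admit a $(5/3+\varepsilon)$-approximation with $O(m^{1.69})$ preprocessing and $\tilde O(\sqrt m)$ query time. No subquadratic oracle with ratio below 2 was known for connected graphs.

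(b) Directed insertions admit a $(2+\varepsilon)$-approximation within the same bounds. Directed deletions admit a $(3/2+\varepsilon)$-approximation with $\tilde O(m^{11/6})$ preprocessing and constant query time.

(c) Undirected insertions admit a 2-approximation with near-linear preprocessing and polylogarithmic query time. This ratio is optimal for near-linear time.

(d) For batches of insertions and polynomial preprocessing, the optimal ratio is 2 in both directed and undirected graphs.

## 1 Introduction

The approximability of the diameter in subquadratic time is well understood. One shortest-path search in each direction gives a 2-approximation. A 3/2-approximation takes $\tilde O(m^{3/2})$ time [ACIM99, RV13, CLR+14]. Under SETH, a ratio below 3/2 needs $m^{2-o(1)}$ time [RV13], and a ratio below 2 cannot be reached in near-linear time [DLV25].

The *sensitivity* model [HLNV17] asks what it costs to be ready for a small change. We preprocess a graph $G$. A query names an edge $e$ and asks for the diameter of $G\cup e$ (the *incremental* problem) or of $G\setminus e$ (the *decremental* problem). Every query refers to the original graph.

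**The Question:** Call an oracle *subquadratic* if, for some $\delta>0$, it has $O(m^{2-\delta})$ preprocessing time and $O(m^{1-\delta})$ query time. The *threshold* of a problem is the infimum of the ratios achieved by subquadratic oracles. How far above the static value 3/2 does a single edge change push the threshold?

**Previous Results for the Incremental Setting:** Hiken, Kirkpatrick, Nogler and Vassilevska Williams [HKNV26] proved that under SETH the threshold is at least 5/3 in undirected graphs and at least 2 in directed graphs. They matched 5/3 when $G$ is disconnected, and left open whether connected graphs are harder.

For general undirected graphs, their best subquadratic oracle has ratio $2+\varepsilon$ plus an additive error. It uses $\tilde O(m\sqrt n+n^{1.843})$ preprocessing and $\tilde O(\sqrt n)$ query time. With near-linear preprocessing they obtain ratio 3. They give no diameter oracle for directed insertions.

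**Previous Results for the Decremental Setting:** Bilò, Cohen, Friedrich and Schirneck [BCFS21] obtained ratio $1+\varepsilon$ in unweighted graphs with $\tilde O(mn)$ preprocessing, and [HKNV26] made this exact. In subquadratic time, [HKNV26] reach $3/2+\varepsilon$ for undirected graphs but only $2+\varepsilon$ for directed graphs.

### Our Results for Subquadratic Oracles

We close the three remaining gaps. Weights are polynomially bounded integers, and none of our approximations has an additive error. Below, $\omega<2.372$ is the matrix multiplication exponent [ADV+25], and $\tilde O_\varepsilon$ hides factors polynomial in $\log n$ and $1/\varepsilon$.

**Theorem 1.1.** *For every $\varepsilon>0$, weighted graphs admit the following diameter oracles:*

1. *undirected incremental: ratio $5/3+\varepsilon$, with $\tilde O_\varepsilon(m^{3/2}+nm^{(\omega-1)/2})$ preprocessing and $\tilde O_\varepsilon(\sqrt m)$ query time;*
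2. *directed incremental: ratio $2+\varepsilon$, within the same bounds;*
3. *directed decremental: ratio $3/2+\varepsilon$, with $\tilde O_\varepsilon(m^{3/2}n^{1/3})$ preprocessing and $O(1)$ query time.*

**Corollary 1.2.** *Under SETH, the four thresholds equal the lower bounds in Table 1.*

| Change | Graph | Lower bound | Upper bound in [HKNV26] | This paper |
|---|---|---|---|---|
| insertion | undirected | $5/3$ [HKNV26] | $2+\varepsilon$, additive error | $5/3+\varepsilon$ |
| insertion | directed | $2$ [HKNV26] | none stated | $2+\varepsilon$ |
| deletion | undirected | $3/2$ [RV13] | $3/2+\varepsilon$ | (already tight) |
| deletion | directed | $3/2$ [RV13] | $2+\varepsilon$ | $3/2+\varepsilon$ |

*Table 1: Approximation ratios of subquadratic diameter oracles.*

Thus connected graphs have the same incremental threshold as disconnected ones. Also, under SETH, directed incremental diameter is strictly harder to approximate than undirected incremental diameter. This separation requires an undirected ratio below 2.

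The resources in part 1 are close to necessary. Under SETH, no ratio below 9/5 is possible with both $O(m^{3/2-\delta})$ preprocessing and $O(m^{1/2-\delta})$ query time (Proposition 9.1). Part 1 meets these two exponents if $\omega=2$. We do not claim that the running times in parts 2 and 3 are optimal.

### Further Results for the Incremental Setting

At ratio 2, an undirected insertion costs only polylogarithmic factors over the static algorithm.

**Theorem 1.3.** *Undirected incremental diameter has a 2-approximate oracle with $\tilde O(m)$ preprocessing and $O(\log^2 n)$ query time.*

By [DLV25], this ratio is optimal for near-linear time under SETH. The proof also improves the eccentricity and radius oracles of [HKNV26] (Corollary 5.1).

Below the thresholds, we match the time for approximate all-pairs shortest paths. For comparison, [HKNV26] spend at least $n^{2.5}$ time to get ratio $3/2+\varepsilon$ with constant query time in undirected graphs.

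**Theorem 1.4.** *Directed and undirected incremental diameter have a $(1+\varepsilon)$-approximate oracle with $\tilde O_\varepsilon(n^\omega)$ preprocessing and $\tilde O_\varepsilon(1)$ query time.*

Finally, we consider queries that insert up to $f$ edges at once. Henzinger et al. [HLNV17] gave a lower bound for $f=\omega(\log n)$.

**Theorem 1.5.**

1. *For every $f\le n^2$, directed and undirected graphs have a 2-approximate diameter oracle for $f$ insertions, with polynomial preprocessing and $O(f^4\log n)$ query time.*
2. *Assume SETH. For all $\varepsilon,\delta>0$ and $t\ge1$ there is a constant $f$ such that weighted undirected graphs have no $(2-\varepsilon)$-approximate oracle for $f$ insertions with $O(m^t)$ preprocessing and $O(m^{1-\delta})$ query time.*

### Randomness

The oracle of Theorem 1.5 is deterministic. The others may use randomness during preprocessing. With high probability (w.h.p.), they answer all queries correctly.

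## 2 Technical Overview

### 2.1 Undirected Insertions

Scale the weights so that we must accept when the new diameter $\Delta$ is at most 1 and reject when it exceeds 5/3. We ignore $\varepsilon$ here. We can afford shortest-path searches from a set $S$ of $\tilde O(\sqrt m)$ nodes. Call $d(v,S)$ the *depth* of $v$. Suppose the new diameter is attained by nodes $u,v$ of depths $a,b$, and the inserted edge has endpoints $x,y$ of depths $p,q$.

**Two tests:** One test replaces $u$ and $v$ by their nearest nodes in $S$, as in the $(2+\varepsilon)$-approximation of [HKNV26]. Another replaces one of $u,v$ and one of $x,y$. A query that passes both satisfies
$$\Delta\le 1+a+b,\qquad 2\Delta\le 2+a+b+2(p+q).$$
When all four depths are 1/2, these give nothing below 2.

**A third inequality:** Suppose we know nodes $w,w'$ that are as deep as $u,v$ and have distance more than 1 in $G$. Their balls of radii $a$ and $b$ are small, so we can add them to $S$. Any query with $\Delta\le1$ connects $w$ to $w'$ through the new edge by a path of length at most 1. This path crosses both balls, which forces
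$$p+q\le 1-a-b.$$
The three inequalities together give $3\Delta\le5$.

**Finding the pair:** The main difficulty is to find $w,w'$. This is an instance of $ST$-diameter with gap 5/3, and in general every gap below 2 needs quadratic time [BRS+18]. Ratio 5/3 is possible when the two sets partition the nodes, because every relevant path has an edge crossing the partition [DVVW19].

A successful insertion does partition the nodes into two sets of diameter at most 1. However, this partition depends on the query and is unknown during preprocessing. We therefore maintain classes of nodes that every such partition must keep together. A greedy process discards many candidates, or merges two classes, or shows by counting edges that most candidate pairs are far apart. If only one class remains, a separate argument again gives 5/3.

### 2.2 The Other Oracles

For Theorem 1.3, we find a node that is far from both endpoints of the best possible insertion. The nodes far from it must then be close to those endpoints, so a few small balls cover them.

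For directed deletions, the hard pairs are those in which the failure makes both nodes deep. Both nodes then have small balls, and we check the pair by bidirectional search. Few edges create many such pairs, and we treat those edges one at a time.

## 3 Preliminaries

**Graph notation.** The graph $G=(V,E)$ has $n\ge3$ nodes and integer weights in $[1,M]$, where $M=\mathrm{poly}(n)$. We assume $m\ge n-2$, since otherwise every single-edge query has answer $\infty$. An insertion query $(x,y,\ell)$ adds the edge $(x,y)$ with integer weight $\ell\in[0,M]$, producing $G^+$. We write $d$ and $d^+$ for distances in $G$ and $G^+$. They may be infinite.

**Approximation.** An $\alpha$-approximation of $\Delta$ is a value in $[\Delta,\alpha\Delta]$. A *gap oracle* with ratio $\alpha$ for a value $D$ accepts if the new diameter is at most $D$ and rejects if it exceeds $\alpha D$.

Build gap oracles for all powers $D$ of $1+\varepsilon$ in $[1,(1+\varepsilon)nM]$. Returning $\alpha D$ for the smallest accepted $D$, or $\infty$ if there is none, gives an $\alpha(1+\varepsilon)$-approximation. So for Theorems 1.1 and 1.4 it suffices to build gap oracles with the stated ratios, with $\varepsilon$ replaced by $O(\varepsilon)$.

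When building a gap oracle, we scale so that $D=1$ and assume that $1/\varepsilon\ge3$ is an integer. A query is *good* if the new diameter is at most 1. A pair $(u,v)$ is *far* if $d(u,v)>1$.

**Small balls.** For a node $w$ and a set $S$, let $B_S(w)$ consist of $w$ and the heads of all edges whose tail $z$ has $d(w,z)<d(w,S)$. An undirected edge counts as two directed edges. The next lemma is the standard sampling tool for diameter approximation [ACIM99, RV13, CLR+14].

**Lemma 3.1.** *For an integer $1\le\kappa\le m$, we can sample a set $S^*$ of $\tilde O(m/\kappa)$ nodes such that w.h.p. the following holds for every $S\supseteq S^*$ and every node $w$.*

1. *At most $\kappa$ edges have a tail $z$ with $d(w,z)<d(w,S)$. Hence $|B_S(w)|\le\kappa+1$.*
2. *For every path from $w$ to a node $v$, either $v\in B_S(w)\setminus S$, or the path contains a node $z\in B_S(w)$ with $d(w,z)\ge d(w,S)$.*

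*This holds simultaneously in $G$, in all graphs $G\setminus e$, and in their reversals.*

*Proof.* Let $S^*$ be the endpoints of edges sampled with probability $\min\{1,\Theta(\log n)/\kappa\}$. For each graph and each $w$, w.h.p. one of the $\kappa$ edges with tails closest to $w$ is sampled, unless the graph has fewer than $\kappa$ edges. A union bound gives part 1.

For part 2, take the first node $z$ of the path with $d(w,z)\ge d(w,S)$. It belongs to $B_S(w)$. If there is no such node, then $v\in B_S(w)$ and $v\notin S$. ∎

**Counting and covering.** We use Cohen's size estimator.

**Lemma 3.2 ([Coh97]).** *Given $X\subseteq V$ and a radius $r$, let $c(z)=|\{u\in X:d(u,z)\le r\}|$. In $\tilde O(m)$ time we can compute estimates that w.h.p. satisfy $c(z)\le\hat c(z)\le2c(z)$ for all $z\in V$.*

It gives a version of the pseudo-centers of Choudhary and Gold [CG20] for several centers.

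**Lemma 3.3.** *There is a procedure $\mathrm{Cover}(X,r,k)$, running in $\tilde O(km)$ time, that w.h.p. does one of the following.*

- *It succeeds, returning a set $C$ of $O(k\log n)$ nodes with $d(u,C)\le r$ for all $u\in X$.*
- *It fails, returning a nonempty $X'\subseteq X$ such that every node $z$ has $d(u,z)\le r$ for at most $|X'|/(2k)$ nodes $u\in X'$.*

*In particular, it succeeds whenever some $k$ nodes cover $X$ within radius $r$.*

*Proof.* Let $X'$ be the uncovered part of $X$. While it is nonempty, apply Lemma 3.2 to it. If all estimates are at most $|X'|/(2k)$, fail. Otherwise add a node with a larger estimate to $C$. This node covers a $1/(4k)$ fraction of $X'$, so there are $O(k\log n)$ rounds. ∎

**Tables.** Let $[r]$ be the largest multiple of $\varepsilon$ that is at most $\min\{r,2\}$. If $[r]<2$, then $r<[r]+\varepsilon$. For $X\subseteq V$, define
$$T_X[z,s]=\max\{[d(u,z)]:u\in X,\ (u,s)\text{ is far}\}.$$
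If the set is empty, the entry is undefined and any test involving it is skipped. These tables are a thresholded form of the max-min products used in [HKNV26].

Given the distances involved, we can compute $T_X$ on $Z\times Y$ with $O(1/\varepsilon)$ Boolean products of dimensions $|Z|\times|X|\times|Y|$, one for each rounded value. If two of the three sets have size $\tilde O_\varepsilon(\sqrt m)$, splitting into square blocks gives time $\tilde O_\varepsilon(nm^{(\omega-1)/2})$.

## 4 Approximate Undirected Incremental Diameter

This section proves part 1 of Theorem 1.1. Call $(u,v)$ *very far* if $d(u,v)>5/3$.

### 4.1 Sides and Classes

For a query $(x,y,\ell)$, a node $s$ is on the *$x$-side* if $d(s,x)\le d(s,y)$, and on the *$y$-side* otherwise. The following observation also underlies the Triangle Lemma of [HKNV26].

**Lemma 4.1.** *Suppose the query is good, $(u,s)$ is far, and $s$ is on the $y$-side. Then $d(u,x)+\ell+d(y,s)\le1$, and $u$ is on the $x$-side. The same holds with $x$ and $y$ exchanged.*

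*Proof.* We use only that $d(s,y)\le d(s,x)$, so the argument is symmetric. A shortest path from $u$ to $s$ in $G^+$ uses the new edge. Crossing it from $y$ to $x$ costs at least $d(u,y)+d(y,s)>1$. Therefore
$$d(u,x)+\ell+d(y,s)\le1<d(u,y)+d(y,s),$$
which also gives $d(u,x)<d(u,y)$. ∎

Two nodes are *linked* if some node of $V$ is far from both. The *classes* of a set $S$ are the connected components of this relation on $S$. By Lemma 4.1, a good query puts each class on one side.

As $S$ grows, existing classes can merge but never split. After running Dijkstra from a new node, we update the classes in $\tilde O(n)$ time. To do so, we store for each $u\in V$ one node of $S$ that is far from $u$, if there is one.

### 4.2 Finding a Far Pair

**Lemma 4.2.** *Suppose every node $v$ is within distance $1/2$ of $S$. Let its anchor $\sigma(v)$ be a nearest node of $S$. Given $U,W\subseteq V$, in $\tilde O(m(|S|+\sqrt m))$ time we can w.h.p. compute a set $S'\supseteq S$ of size at most $2|S|+\tilde O(\sqrt m)$, together with one of the following:*

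*(a) a far pair in $U\times W$; or*

*(b) a possibly empty set $K\subseteq S$, contained in one class of $S'$, such that every very far pair $(u,v)\in U\times W$ has $\sigma(u),\sigma(v)\in K$.*

*Proof.* Start with $S'=S$, $U'=U$ and $W'=W$, and compute the classes of $S'$. Anchors never change. We maintain the invariant that every very far pair of $U\times W$ lies in $U'\times W'$.

To *process* a node $z$, run Dijkstra from it, add it to $S'$, update the classes, and apply two rules.

- **Rule 1.** If some $u\in U'$ and $v\in W'$ have $d(u,z)\le1/3$ and $d(v,z)>4/3$, return the far pair $(u,v)$. Otherwise remove from $U'$ all nodes within distance $1/3$ of $z$. Then do the same with the roles of $U'$ and $W'$ exchanged.
- **Rule 2.** Remove from $U'$ and $W'$ every node within distance $2/3$ of $z$ whose anchor is not in the class of $z$.

Both rules preserve the invariant. Let $(u,v)\in U'\times W'$ be very far. If $d(u,z)\le1/3$, then $d(v,z)>4/3$, and Rule 1 returns. If $d(u,z)\le2/3$, then $v$ is far from both $z$ and $\sigma(u)$, so Rule 2 keeps $u$. The same reasoning applies to $v$.

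**One iteration:** Let $\Psi$ be the number of pairs in $U'\times W'$ whose anchors lie in different classes. It never increases.

If $\Psi=0$, return outcome (b). Take $K=\varnothing$ if $U'$ or $W'$ is empty. Otherwise all anchors of $U'\cup W'$ lie in one class, and we let $K$ be the set of these anchors.

If $\Psi>0$, color each class red or blue. Let $U''$ be the nodes of $U'$ with red anchors, and let $W''$ be the nodes of $W'$ with blue anchors. Under a uniformly random coloring, $|U''||W''|$ has expectation $\Psi/4$. The method of conditional expectations finds a coloring with $|U''||W''|\ge\Psi/4$ in linear time.

Put $\gamma=1/(2\sqrt m)$. Apply Lemma 3.2 to $U''$ and $W''$ with radii $1/3$ and $2/3$. Call $z$ *$(U,r)$-heavy* if its estimate for $U''$ and radius $r$ exceeds $\gamma|U''|$. Define $(W,r)$-heavy in the same way. There are three cases.

**Case 1: some $z$ is $(U,1/3)$-heavy or $(W,1/3)$-heavy.** Process $z$. Rule 1 either returns or removes at least a $\gamma/2$ fraction of $U''$ or of $W''$. In the latter event, $\Psi$ drops by at least $\gamma\Psi/8$.

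**Case 2: some $z$ is both $(U,2/3)$-heavy and $(W,2/3)$-heavy.** Process $z$. This may merge two classes that both meet $S$, which happens fewer than $|S|$ times in total. If it does not, the class of $z$ contains anchors of at most one color. Rule 2 then removes at least a $\gamma/2$ fraction of $U''$ or of $W''$. Again $\Psi$ drops by at least $\gamma\Psi/8$.

**Case 3: neither case applies.** We claim that at least half of the pairs in $U''\times W''$ are far.

For each node $z$, let $U_z$ be the nodes of $U''$ within distance $r$ of $z$, where $r=1/3$ if $z$ is $(U,2/3)$-heavy and $r=2/3$ otherwise. Define $W_z$ likewise. Since Case 1 does not apply,
$$|U_z|\le\gamma|U''|\qquad\text{and}\qquad|W_z|\le\gamma|W''|.$$

Take $(u,v)\in U''\times W''$ with $d(u,v)\le1$, and fix a shortest path from $u$ to $v$. We have $u\ne v$, since their anchors differ. Every node $z$ of the path satisfies $u\in U_z$ or $v\in W_z$. This is immediate if $z$ is within $1/3$ of an endpoint. Otherwise $z$ is within $2/3$ of both endpoints, and it follows because Case 2 does not apply.

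Since $u\in U_u$, there is a last node $z\ne v$ on the path with $u\in U_z$. Its successor $z'$ either equals $v$ or has $u\notin U_{z'}$. In both cases $v\in W_{z'}$. So every pair that is not far lies in $U_z\times W_{z'}$ for some oriented edge $(z,z')$. The number of such pairs is at most
$$2m\gamma^2|U''||W''|=\tfrac12|U''||W''|,$$
which proves the claim. Running Dijkstra from $O(\log n)$ random nodes of $U''$ now finds a far pair w.h.p., and we return outcome (a).

**Runtime:** Initially $\Psi\le n^2$, so there are at most $|S|+O(\sqrt m\log n)$ iterations. Each takes $\tilde O(m)$ time and adds at most one node to $S'$. ∎

### 4.3 Assembling the Oracle

*Proof of Theorem 1.1, part 1.*

**Preprocessing:** Start with the set $S=S^*$ from Lemma 3.1, with $\kappa=\lceil\sqrt m\rceil$. While some node $w$ has $d(w,S)>1/2$, add $B_S(w)$ to $S$. After this addition, every node within distance 1 of $w$ is within $1/2$ of $S$. The chosen nodes $w$ are therefore pairwise far. If a third one is chosen, Lemma 4.1 shows that no query is good, and we reject all queries. Otherwise we obtain a set $S_0$ of size $\tilde O(\sqrt m)$ that is within distance $1/2$ of every node.

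We now perform three rounds $j=1,2,3$. In round $j$, let $S=S_{j-1}$ and $\rho(v)=d(v,S)$. Partition $V$ into $O(1/\varepsilon)$ *layers* according to $\lfloor\rho(v)/\varepsilon\rfloor$. For every ordered pair $(U,W)$ of layers, including $U=W$, apply Lemma 4.2 and choose two *witnesses* $w,w'$ as follows.

- In outcome (a), the witnesses are the returned far pair.
- In outcome (b), consider all $t,t'\in K$ and $w,w'\in V$ such that $(w,t)$ and $(w',t')$ are far. If there is such a quadruple, choose one maximizing $\rho(w)+\rho(w')+d(t,t')$. This takes $O(|S|n)$ time, since for each $t$ only the deepest node far from $t$ matters.

Let $S_j$ be the union of all the sets $S'$ and of the balls $B_S(w)$ of all witnesses of this round. Finally put $\hat S=S_3$. Store the distances from $\hat S$, the classes of $\hat S$, the table $T_{\hat S}$ on $V\times\hat S$, and the table $T_V$ on $\hat S\times\hat S$.

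**Query:** Let $\hat x,\hat y$ be nodes of $\hat S$ nearest to $x,y$, at distances $p,q\le1/2$. Accept if and only if all three conditions hold:

- every class of $\hat S$ lies on one side;
- every $s\in\hat S$ on the $y$-side satisfies
$$T_{\hat S}[x,s]+\ell+d(y,s)\le1\quad\text{and}\quad T_V[\hat x,s]+\ell+d(y,s)\le1+p;$$
- every $s\in\hat S$ on the $x$-side satisfies the mirror inequalities, in which $x,\hat x,p$ are exchanged with $y,\hat y,q$.

**Correctness:** A good query is accepted, by Lemma 4.1 and the bounds $d(u,\hat x)\le d(u,x)+p$ and $d(u,\hat y)\le d(u,y)+q$.

Conversely, consider an accepted query. If $s\in\hat S$ is on the $y$-side and $(u,s)$ is far, then
$$d(u,x)+\ell+d(y,s)\le1+\varepsilon\qquad\text{when }u\in\hat S,\tag{1}$$
$$d(u,\hat x)+\ell+d(y,s)\le1+p+\varepsilon\qquad\text{for any }u\in V.\tag{2}$$
The mirror statements hold on the $x$-side.

Let $\Delta=d^+(u,v)$ be the diameter of $G^+$, and suppose $\Delta>5/3$. We show that $\Delta\le5/3+3\varepsilon$.

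Each of $x,y$ is added to the set in at most one round. So there is a round $j$ in which neither belongs to $S_j\setminus S_{j-1}$. From now on, depths, anchors, layers and witnesses refer to this round. Apply part 2 of Lemma 3.1 to shortest paths from a witness $w$ to $x$ and to $y$. The choice of $j$ excludes its first alternative, so
$$d(w,x)\ge\rho(w)+p\qquad\text{and}\qquad d(w,y)\ge\rho(w)+q.\tag{3}$$

Put $a=\rho(u)$, $b=\rho(v)$, $s'=\sigma(u)$ and $s=\sigma(v)$. The pair $(u,v)$ is very far and $a,b\le1/2$, so $(u,s)$ and $(v,s')$ are far. By (1) and its mirror, any two nodes of $\hat S$ are within $1+\varepsilon$ in $G^+$. Hence
$$\Delta\le1+a+b+\varepsilon.\tag{4}$$

Next we show that
$$2\Delta\le2+a+b+2(p+q)+2\varepsilon.\tag{5}$$
By symmetry, assume that $s$ is on the $y$-side. If $s'$ is on the $x$-side, then (2) and its mirror give $d^+(u,s)\le1+2p+\varepsilon$ and $d^+(v,s')\le1+2q+\varepsilon$. Adding $\Delta\le d^+(u,s)+b$ and $\Delta\le d^+(v,s')+a$ proves (5).

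If $s'$ is also on the $y$-side, add the two bounds
$$\Delta\le d(u,\hat x)+d(v,\hat x),\qquad\Delta\le a+d(s',y)+d(y,s)+b.$$
Applying (2) to $(u,s)$ and $(v,s')$ gives a stronger inequality than (5):
$$2\Delta\le2+a+b+2p+2\varepsilon.\tag{6}$$

Now consider the outcome of Lemma 4.2 for the layers containing $u$ and $v$.

*Outcome (a).* The witnesses form a far pair in $\hat S$, with $\rho(w)\ge a-\varepsilon$ and $\rho(w')\ge b-\varepsilon$. Combining (1), or its mirror, with (3) gives
$$\rho(w)+\rho(w')+p+q\le1+\varepsilon.$$
Thus $p+q\le1-a-b+3\varepsilon$, and (5) becomes $2\Delta\le4-a-b+8\varepsilon$. Adding (4) yields $3\Delta\le5+9\varepsilon$.

*Outcome (b).* Here $s,s'\in K$. The set $K$ lies in one class of $\hat S$, so all of it is on the $y$-side. In particular, (6) holds.

The quadruple $(t,t',w,w')=(s,s',u,v)$ was a candidate when the witnesses were chosen. Its value is $a+b+d(s,s')\ge\Delta$, so the chosen quadruple also has value at least $\Delta$. Apply (1) to its far pairs $(w,t)$ and $(w',t')$, and use (3):
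$$\Delta+2p\le\rho(w)+\rho(w')+2p+d(t,y)+d(y,t')\le2+2\varepsilon.$$
Adding this to (6) and using $a+b\le1$ yields $3\Delta\le5+4\varepsilon$.

In both cases $\Delta\le5/3+3\varepsilon$.

**Runtime:** We have $|S_j|\le O(\varepsilon^{-2})\,(|S_{j-1}|+\tilde O(\sqrt m))$, so $|\hat S|=\tilde O_\varepsilon(\sqrt m)$. The searches and the calls to Lemma 4.2 take $\tilde O_\varepsilon(m^{3/2})$ time. The two tables take $\tilde O_\varepsilon(nm^{(\omega-1)/2})$ time. A query takes $O(|\hat S|)$ time. ∎

## 5 Incremental Diameter, Eccentricities and Radius in Near-Linear Time

In this section we work with the original integer weights.

*Proof of Theorem 1.3.*

**Preprocessing:** If $\mathrm{Cover}(V,nM,2)$ fails, then $G$ has at least three components and every answer is $\infty$. Otherwise, binary search finds an integer $r\ge0$ such that $\mathrm{Cover}(V,r,2)$ succeeded with a set $C_0$ and $\mathrm{Cover}(V,r-1,2)$ failed with a set $X'$. Radius $-1$ always fails, and the search does not require monotonicity.

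Any two nodes cover at most half of $X'$ within radius $r-1$. Let $Z$ be a sample of $O(\log n)$ nodes from $X'$. By a union bound over pairs, w.h.p.
$$\text{for all }x,y\in V\text{ there is }z\in Z\text{ with }d(z,\{x,y\})\ge r.\tag{7}$$

An *attempt* at an integer $D$ calls $\mathrm{Cover}(W_z,D-r,2)$ for every $z\in Z$, where $W_z=\{v:d(z,v)>D\}$. The attempt succeeds if one of these calls does.

The attempt succeeds whenever some insertion $(x,y,\ell)$ gives diameter at most $D$. To see this, take $z$ from (7). For every $v\in W_z$, a shortest path from $z$ to $v$ in $G^+$ uses the new edge. Hence $d(\{x,y\},v)\le D-r$, so two nodes cover $W_z$.

If the attempt at $nM$ fails, every answer is therefore $\infty$. Otherwise, binary search finds $D_0\ge0$ such that the attempt at $D_0$ succeeded, and either $D_0=0$ or the attempt at $D_0-1$ failed. Then $D_0\le\operatorname{diam}(G^+)$ for *every* query. Let $z$ and $C_1$ be the node and the cover from a successful call at $D_0$. Run Dijkstra from each node of $C_0\cup C_1$.

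**Query:** Return $2\hat D$, where $\hat D$ is the maximum of $D_0$ and all values $d^+(c,c')$ with $c\in C_0$ and $c'\in C_1$. Each value is computed in constant time as
$$\min\{d(c,c'),\ d(c,x)+\ell+d(y,c'),\ d(c,y)+\ell+d(x,c')\}.$$

**Correctness:** Clearly $\hat D\le\operatorname{diam}(G^+)$. Consider any two nodes $u,v$. If neither is in $W_z$, the path through $z$ gives $d(u,v)\le2D_0$. If, say, $v\in W_z$, routing through $C_0$ and $C_1$ gives
$$d^+(u,v)\le r+\hat D+(D_0-r)\le2\hat D.$$

**Runtime:** There are polylogarithmically many calls to Cover and Dijkstra, and $|C_0||C_1|=O(\log^2n)$. ∎

The set $C_0$ alone gives two further improvements. In [HKNV26], near-linear preprocessing gives the 2-approximate eccentricity of one fixed node. Their radius oracle has ratio 3 with an additive error, $\tilde O(m\sqrt n)$ preprocessing and $\tilde O(\sqrt n)$ query time.

**Corollary 5.1.** *After $\tilde O(m)$ preprocessing of a directed or undirected graph, we can 2-approximate the eccentricity of any node after any insertion in $O(\log n)$ time. In undirected graphs we can 3-approximate the radius within the same bounds.*

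*Proof.* Compute $r$ and $C_0$ as above in the reversed graph, so that $d(C_0,v)\le r$ for all $v$. Given a node $u$ and an insertion, return $r+\max_{c\in C_0}d^+(u,c)$. This is at least $\operatorname{ecc}_{G^+}(u)$.

In the undirected case, name the endpoints so that $d(u,x)\le d(u,y)$. In both cases, the set $\{u,y\}$ reaches every node in $G$ within distance $\operatorname{ecc}_{G^+}(u)$. Thus $r\le\operatorname{ecc}_{G^+}(u)$, which proves ratio 2. For the same reason, all eccentricities are infinite if Cover fails at radius $nM$.

For the radius $R$ of an undirected $G^+$, return the estimate of an arbitrary node. It is at least $R$ and at most $r+\operatorname{diam}(G^+)\le3R$. ∎

## 6 Approximate Directed Incremental Diameter

*Proof of Theorem 1.1, part 2.*

Suppose some query $(x,y,\ell)$ is good. For the analysis only, apply Lemma 3.1 to $G^+$ with $\kappa=\lceil\sqrt m\rceil$, obtaining a set $S$. Let $w$ maximize $d^+(w,S)$, and call this distance $a\le1$. Let $B$ be the set $B_S(w)$ in $G^+$.

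Every node $u$ has $d^+(u,S)\le a$. By part 2 of the lemma, every node $v$ has $d^+(B,v)\le1-a$. Cutting these paths at the new edge gives
$$d(u,S\cup\{x\})\le a\qquad\text{and}\qquad d(B\cup\{y\},v)\le1-a.$$
Both sets have size at most some known $k=\tilde O(\sqrt m)$.

**Preprocessing:** For each multiple $r\in[0,1]$ of $\varepsilon$, call $\mathrm{Cover}(V,r,k)$ in $G$ and $\mathrm{Cover}(V,1-r+\varepsilon,k)$ in the reversal of $G$. If a good query exists, both calls succeed when $r$ is $a$ rounded up. So if no value of $r$ works, reject all queries.

Otherwise we obtain sets $X,Y$ of size $\tilde O(\sqrt m)$ with $d(u,X)+d(Y,v)\le1+\varepsilon$ for all $u,v$. Compute the distances from $X$, the distances to $Y$, and the table $T_X$ on $V\times Y$.

**Query:** Accept if and only if $T_X[x,t]+\ell+d(y,t)\le1$ for all $t\in Y$.

**Correctness:** Under a good query, every far pair is connected through the new edge within distance 1, so the query is accepted. Under an accepted query, every $(s,t)\in X\times Y$ has $d^+(s,t)\le1+\varepsilon$. Hence $\operatorname{diam}(G^+)\le2+2\varepsilon$.

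**Runtime:** The covers and searches take $\tilde O_\varepsilon(m^{3/2})$ time, and the table takes $\tilde O_\varepsilon(nm^{(\omega-1)/2})$ time. A query scans $Y$. ∎

## 7 Approximate Directed Decremental Diameter

We use the single-node oracle of [HKNV26], which builds on [HKIM24].

**Lemma 7.1 ([HKNV26]).** *Given a node $s$ of a directed graph with polynomially bounded positive integer weights, in $\tilde O_\varepsilon(m)$ time we can compute $(1+\varepsilon)$-approximations of $\operatorname{ecc}_{G\setminus e}(s)$ for all edges $e$.*

To *screen* $s$, apply this lemma in $G$ and in its reversal. Reject every edge for which either estimate exceeds $1+\varepsilon$. No good edge is rejected. If $e$ survives, then all distances to and from $s$ in $G\setminus e$ are at most $1+\varepsilon$.

*Proof of Theorem 1.1, part 3.* We decide all $m$ queries during preprocessing. Write $d_e$ for distances in $G\setminus e$. Take $S=S^*$ from Lemma 3.1 with $\kappa=\lceil\sqrt m/n^{1/3}\rceil$, and screen all its nodes.

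**Case 1: some $w$ has $d(w,S)>1/2$.** Screen all nodes of $B_S(w)$ and accept the surviving edges.

Let $e$ survive, and take any nodes $u,v$. A shortest path from $w$ to $v$ in $G\setminus e$ has length at most $1+\varepsilon$. It is also a path of $G$. By part 2 of Lemma 3.1, some $z\in B_S(w)$ has $d_e(z,v)\le1/2+\varepsilon$. Since $z$ was screened, $d_e(u,v)\le3/2+2\varepsilon$.

If some $w$ has $d(S,w)>1/2$, do the same in the reversed graph.

**Case 2: every node has $d(w,S)\le1/2$ and $d(S,w)\le1/2$.** Define
$$U_e=\{u:d_e(u,S)>1/2\},\qquad V_e=\{v:d_e(S,v)>1/2\}.$$
For a surviving edge $e$, every pair outside $U_e\times V_e$ is within distance $3/2+\varepsilon$, by routing through $S$. It remains to check the pairs in $U_e\times V_e$.

Fix a shortest path in $G$ from each node $u$ to $S$. By Lemma 3.1, it has at most $\kappa$ edges. We can have $u\in U_e$ only if $e$ is one of them. The same argument applies to $V_e$, so
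$$\sum_e|U_e|\le n\kappa\qquad\text{and}\qquad\sum_e|V_e|\le n\kappa.$$

For each candidate pair $(u,e)$, run Dijkstra from $u$ in $G\setminus e$. Stop when a node of $S$ is extracted, breaking ties in favor of $S$. This scans at most $\kappa$ edges and decides whether $u\in U_e$. If $u\in U_e$, the search has scanned all edges whose tails are within $1/2$ of $u$. Keep its at most $\kappa+1$ distance labels, including tentative ones. Do the same backwards for $V_e$.

We now treat each surviving edge according to the size of $U_e$.

*Light edges: $|U_e|\le\sqrt m$.* Accept $e$ if and only if all pairs $(u,v)\in U_e\times V_e$ have $d_e(u,v)\le1$.

To test a pair, look for a node whose forward label from $u$ and backward label to $v$ sum to at most 1. This takes $\tilde O(\kappa)$ time. Labels are path lengths, so such a node proves $d_e(u,v)\le1$. Conversely, suppose a shortest path has length at most 1. Take its first node farther than $1/2$ from $u$, or $v$ if there is none. Both labels of this node are exact.

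*Heavy edges: $|U_e|>\sqrt m$.* Pick $w\in U_e$. Run Dijkstra in $G\setminus e$ to and from every node labeled by the search from $w$. Accept if and only if all these distances are at most 1.

A good edge passes this test. If $e$ passes, then $d_e(w,v)\le1$ for all $v$, so every $v$ is within $1/2$ of some labeled node. Every node reaches that labeled node within distance 1. Thus the diameter is at most $3/2$.

**Runtime:** Screening takes $\tilde O_\varepsilon(m^2/\kappa+m\kappa)$ time, and the truncated searches take $\tilde O(n\kappa^2)$ time. Light edges take $\tilde O(\sqrt m\cdot n\kappa\cdot\kappa)$ time in total. There are at most $n\kappa/\sqrt m$ heavy edges, each taking $\tilde O(m\kappa)$ time. The total is
$$\tilde O_\varepsilon(m^2/\kappa+m\kappa+n\kappa^2\sqrt m)=\tilde O_\varepsilon(m^{3/2}n^{1/3}).\qquad∎$$

## 8 Incremental Diameter with More Preprocessing

### 8.1 A Single Insertion

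*Proof of Theorem 1.4.* Zwick's algorithm [Zwi02] computes estimates $d\le\tilde d\le(1+\varepsilon)d$ for all pairs in $\tilde O_\varepsilon(n^\omega)$ time. In an undirected graph, make them symmetric. Let $\bar d$ be $\tilde d$ rounded up to a multiple of $\varepsilon$.

Let $F$ be the set of ordered pairs with $\tilde d(u,v)>1+5\varepsilon$. These pairs have $d(u,v)>1+3\varepsilon$. A query *serves* $(u,v)$ if
$$\bar d(u,x)+\ell+\bar d(y,v)\le1+3\varepsilon.$$
This holds whenever $d(u,x)+\ell+d(y,v)\le1$. In a directed graph, accept if the query serves all pairs of $F$. In an undirected graph, accept if it serves exactly $|F|/2$ of them.

**Correctness:** In an undirected graph, a query cannot serve both orientations of a pair in $F$. Adding the two inequalities would give $2d(u,v)\le2+6\varepsilon$. Acceptance therefore means that one orientation of every pair is served. In both kinds of graph, good queries are accepted, and accepted queries have diameter at most $1+5\varepsilon$.

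**Runtime:** For each multiple $i\le2$ of $\varepsilon$, let $A_i$ be the 0/1 matrix indicating $\bar d(u,v)=i$. View $F$ as a 0/1 matrix. The $(x,y)$ entry of $A_i^{\mathsf T}FA_j^{\mathsf T}$ counts the pairs $(u,v)\in F$ with $\bar d(u,x)=i$ and $\bar d(y,v)=j$. Precompute these $O(\varepsilon^{-2})$ products. A query sums the entries with $i+\ell+j\le1+3\varepsilon$. ∎

### 8.2 Batches of Insertions

*Proof of Theorem 1.5, part 1.* Compute all distances in $G$. For an integer $D$, let $F_D=\{(u,v):d(u,v)>D\}$. Say that a pair $(c,c')$ *covers* $(u,v)$ if $d(u,c)+d(c',v)\le D$.

Suppose some batch of at most $f$ edges gives diameter at most $D$. For each pair in $F_D$, a shortest path in the new graph uses a new edge. The start of its first new edge and the end of its last new edge cover the pair. So $4f^2$ pairs cover $F_D$, and greedy set cover finishes within $8f^2\ln n+1$ steps.

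Let $D_0$ be the least integer in $[0,nM]$ for which greedy finishes within this many steps, and let $\Pi$ be its cover. If there is no such integer, every answer is $\infty$. Otherwise $D_0$ is at most the diameter after any batch.

On a query, compute the new distances among the at most $2f$ endpoints by Floyd–Warshall. Then compute the new distance of each pair in $\Pi$ in $O(f^2)$ time. Let $\hat D$ be the maximum of $D_0$ and these distances, and return $2\hat D$.

The value $\hat D$ is at most the new diameter. Pairs outside $F_{D_0}$ are within $D_0$, and pairs inside it are within $D_0+\hat D$. The query takes $O(f^4\log n)$ time. ∎

## 9 Lower Bounds

The incremental bounds in Table 1 are from [HKNV26]. The decremental bounds follow from the static bound of [RV13] by adding an edge and querying its deletion. We prove the two remaining claims.

### 9.1 A Single Insertion

**Proposition 9.1.** *Under SETH, for all $\varepsilon,\delta>0$, undirected incremental diameter has no $(9/5-\varepsilon)$-approximate oracle with $O(m^{3/2-\delta})$ preprocessing and $O(m^{1/2-\delta})$ query time.*

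*Proof.* Under SETH, approximating all eccentricities of a sparse undirected graph within $9/5-\varepsilon$ needs $m^{3/2-o(1)}$ time [BRS+18]. As in [HKNV26], take two disjoint copies of the graph. Joining the two copies of $v$ by an edge of weight zero gives diameter exactly $2\operatorname{ecc}(v)$. So $n$ queries approximate all eccentricities. ∎

### 9.2 Batches of Insertions

SETH implies the following [Wil05]. For every $\eta>0$ there is a constant $c$ such that no $O(N^{2-\eta})$-time algorithm decides whether two sets $A,B\subseteq\{0,1\}^{c\log N}$ of size $N$ contain an orthogonal pair. We split one set into small groups, a standard way to handle polynomial preprocessing [AV14, HLNV17].

*Proof of Theorem 1.5, part 2.* Assume $\delta<1$, and take the constant $c$ for $\eta=\delta^2/(8t)$. Split $A$ into groups of size $g=N^{1/(4t)}$. Split the coordinates into $k=O(ct/\delta)$ blocks, each of at most $\delta\log_2g$ coordinates.

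For each group, build the following graph. It has a node for each vector of the group, a center $o$, and a *hub* $(j,\beta)$ for every block $j$ and every bit string $\beta$ on that block. Join each hub to $o$ with weight 1. Join a vector $a$ to $(j,\beta)$ with weight 2 if $a$ and $\beta$ share a 1 in block $j$. Preprocess two disjoint copies of this graph. They have $m=O(g^{1+\delta})$ edges.

For $b\in B$, call $(j,\beta)$ *active* if $\beta$ is the $j$th block of $b$. Insert $f=2k-1$ edges of weight zero that connect all active hubs of both copies.

If no vector of the group is orthogonal to $b$, then every node is within distance 2 of an active hub. The diameter is at most 4.

If some vector $a$ is orthogonal to $b$, then it has no active neighbor. Distinct hubs are at distance at least 2 in the original graph, so $a$ is at distance at least 4 from every active hub. Its two copies are therefore at distance at least 8.

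A $(2-\varepsilon)$-approximation distinguishes these cases. After amplifying its success probability, the total time over all groups is
$$\tilde O\!\left(\frac Ng\left(g^{2t}+Ng^{1-\delta^2}\right)\right)=\tilde O\!\left(N^{2-\delta^2/(4t)}\right),$$
which contradicts the choice of $c$. ∎
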